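\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\bf Inertia and Causality in Viscous Dissipative
Plane Symmetric Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We determine the effective inertial mass of a collapsing plane
symmetric fluid with heat flow, null radiation, shear and bulk
viscosity in M\"uller-Israel-Stewart theory. The viscous/heat
couplings are retained and nothing is linearized. The inertia differs
from the factor found in earlier work and is given by the leading
coefficient of the characteristic polynomial. Necessary and
sufficient conditions for causality in plane symmetry are obtained,
together with local existence of solutions. It is shown that a causal
collapse starting from local equilibrium never reaches the critical
point of vanishing inertia, and a sharp lower bound on the inertia is
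found. This holds in spherical symmetry too and settles a conjecture
of Herrera and Santos in the negative. Without symmetry, we prove
that for generic transport coefficients the equations fail to be
hyperbolic on an open dense set of states near equilibrium.
\end{abstract}

\section{Introduction}

A massive star can contract to a compact object only by getting rid
of a large binding energy. Heat conduction, radiation and viscosity
therefore take part in its collapse. In relativity these processes do
more than carry energy away, since heat itself has inertia and
weight. It is natural to ask whether they can change the response of
matter so much that the collapse is turned around.

Misner and Sharp \cite{MS} wrote the equation of motion of a
collapsing ideal fluid in Newtonian form. For dissipative matter it
must be supplemented by transport equations, usually those of
M\"uller, Israel and Stewart (MIS) \cite{Mu,IS}. Herrera et al.
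\cite{H97} found that heat conduction multiplies the inertial mass
density by a factor which vanishes at a certain \emph{critical
point}. Herrera and Mart\'inez \cite{HM1,HM2} asked whether a physical
system can get there. Herrera and Santos \cite{HS} obtained the same
factor in the Misner-Sharp equation. They noted that the linear
causality conditions of Hiscock and Lindblom \cite{HL1} fail at the
critical point. They conjectured that it might be attained
nevertheless, because the linear approximation is unreliable there.
Bouncing models based on this effect were given in \cite{HDB,Go}.

Herrera et al. \cite{H09} included causal shear and bulk viscosity
and the viscous/heat couplings, which led to a factor
$1-\Lambda+\Delta$. Sharif and Rehmat \cite{SR} derived this factor
for plane symmetry. They distinguished three regimes, in which the
inertia is reduced, tends to zero, or becomes negative so that the
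collapse is reversed. Whether these regimes are compatible with
causality was not examined.

Causality away from equilibrium has been studied separately. Hiscock
and Lindblom \cite{HL2} treated plane motions of an inviscid heat
conducting gas. Bemfica and collaborators dealt with bulk viscosity
\cite{B19} and then with bulk and shear viscosity \cite{B21}.
Recently, Cordeiro et al. obtained nonlinear causality conditions for
heat flow without viscosity \cite{C25}, and an exact causality
criterion and local well-posedness for viscosity without heat flow
\cite{C26}. We know of no such result when both are present, as they
are in \cite{H09,SR}.

Here we treat this full system. The force term of \cite{H09,SR} still
contains the acceleration, hidden in time derivatives. After removing
it we find the actual inertia, express it through the characteristic
speeds and show that only the first of the three regimes is open to a
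causal collapse. We also show that the well-posedness theory of
\cite{C26} cannot be carried over to this system without symmetry,
since hyperbolicity generically fails arbitrarily close to
equilibrium. The closest result of this kind known to us is that of
Cai, Fan and Li \cite{CFL} for Grad's non-relativistic $13$-moment
equations. There the complex speeds grow out of the zero speed,
whereas here they come from the shear waves.

The plan is as follows. Section \textbf{2} fixes the matter model and
the field equations, and section \textbf{3} gives the dynamical
equations. They are coupled to the transport equations in section
\textbf{4}. Causality and existence of solutions are the subject of
section \textbf{5}, and the critical point that of section
\textbf{6}. The symmetry is dropped in section \textbf{7}. The
results are collected in the final section.

\section{Interior matter distribution and the field equations}

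In co-moving coordinates the interior line element is
\begin{equation}\label{metric}
ds^{2}=-f(t,z)dt^{2}+Z^{2}(t,z)(dx^{2}+dy^{2})+h(t,z)dz^{2}.
\end{equation}
Let $V^{a}=f^{-1/2}\delta^{a}_{0}$, $\chi^{a}=h^{-1/2}\delta^{a}_{3}$,
$l^{a}=V^{a}+\chi^{a}$ and $h_{ab}=g_{ab}+V_{a}V_{b}$. The matter is
that of \cite{SR},
\begin{equation}\label{T}
T_{ab}=\mu V_{a}V_{b}+(p+\Pi)h_{ab}+q_{a}V_{b}+q_{b}V_{a}
+\pi_{ab}+\epsilon l_{a}l_{b},
\end{equation}
with energy density $\mu$, pressure $p$, bulk stress $\Pi$, radiation
density $\epsilon\geq0$, heat flux $q_{a}=q\chi_{a}$ and shear stress
$\pi_{ab}=\Omega(\chi_{a}\chi_{b}-\frac{1}{3}h_{ab})$. We put
\begin{equation}
P=p+\Pi+\tfrac{2}{3}\Omega,\qquad w=\mu+P.
\end{equation}
The derivatives along $V^{a}$ and $\chi^{a}$ are denoted by $D_{T}$
and $D_{\chi}$, and
\begin{equation}
U=D_{T}Z,\quad E=D_{\chi}Z,\quad a=D_{\chi}\ln\sqrt{f},\quad
H=D_{T}\ln\sqrt{h}.
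\end{equation}
The four-acceleration is $a_{b}=a\chi_{b}$. The expansion, the shear
and Taub's mass are
\begin{equation}
\Theta=H+\frac{2U}{Z},\qquad\sigma=H-\frac{U}{Z},\qquad
m=\frac{Z}{2}(U^{2}-E^{2}).
\end{equation}

The pressure, the temperature $T>0$ and all transport coefficients
are smooth functions of $\mu$ and the particle density $n>0$. We write
$\theta=\ln T$. The Gibbs relation for the specific entropy,
$nT\,dS=d\mu-(\mu+p)dn/n$, has the integrability condition
\begin{equation}\label{maxwell}
p_{,\mu}=n\theta_{,n}+(\mu+p)\theta_{,\mu}.
\end{equation}
We assume that the specific heat $c_{v}$ and the isothermal
compressibility are positive,
\begin{equation}\label{stable}
\theta_{,\mu}=\frac{1}{nTc_{v}}>0,\qquad
\left(\frac{\partial p}{\partial n}\right)_{T}>0.
\end{equation}

Let $\nabla_{A}$, $\Box$ and ${}^{(2)}R$ refer to the metric of the
$(t,z)$ plane. The Einstein equations are
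\begin{gather}
-\frac{2}{Z}\nabla_{A}\nabla_{B}Z+g_{AB}\left(\frac{2\Box Z}{Z}
+\frac{\nabla^{C}Z\nabla_{C}Z}{Z^{2}}\right)=8\pi T_{AB},\label{E1}\\
\frac{\Box Z}{Z}-\frac{1}{2}{}^{(2)}R=8\pi(P-\Omega).\label{E2}
\end{gather}
Contracting Eq.(\ref{E1}) with $\chi^{A}\chi^{B}$, we get
\begin{equation}\label{DU}
D_{T}U=-\frac{m}{Z^{2}}-4\pi Z(P+\epsilon)+Ea.
\end{equation}
All our arguments concern the interior, so they apply in particular
to solutions matched to a Vaidya exterior as in \cite{SR}.

\section{Dynamical equations}

The symmetry implies $(\epsilon l^{a}l^{b})_{;b}=jl^{a}$, where
\begin{equation}\label{rad}
(D_{T}+D_{\chi})\epsilon+2\epsilon\left(a+H+\frac{U+E}{Z}\right)=j
\end{equation}
is the net rate of emission. No law for $\epsilon$ is given in
\cite{H09,SR}, but one is needed to determine the motion. We allow
$j$ to be any smooth function of the undifferentiated matter
variables. Free streaming corresponds to $j=0$. Conservation of
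particles, energy and momentum then reads
\begin{gather}
D_{T}n+n\Theta=0,\label{N}\\
D_{T}\mu+2qa+R_{1}=0,\label{En}\\
D_{T}q+wa+R_{2}=0,\label{Mo}
\end{gather}
where
\begin{align}
R_{1}&=D_{\chi}q+wH+\frac{2}{Z}\left[qE+(w-\Omega)U\right]+j,\\
R_{2}&=D_{\chi}P+2qH+\frac{2}{Z}\left[qU+\Omega E\right]+j.
\end{align}

\section{Transport equations}

Let $\zeta,k,\eta>0$ be the bulk viscosity, the thermal conductivity
and the shear viscosity. The relaxation times are
$\tau_{0}=\zeta\beta_{0}$, $\tau_{1}=kT\beta_{1}$ and
$\tau_{2}=2\eta\beta_{2}$ with $\beta_{i}>0$, and
$\alpha_{0},\alpha_{1}$ are the viscous/heat couplings. We introduce
\begin{equation}
\ell_{i}=\frac{1}{2}\ln\frac{\beta_{i}}{nT},\qquad i=0,1,2.
\end{equation}
By Eq.(\ref{N}),
$\frac{T}{2}(\beta_{i}V^{a}/T)_{;a}=\beta_{i}D_{T}\ell_{i}$. The MIS
equations used in \cite{H09,SR} thus take the form
\begin{gather}
\beta_{0}(D_{T}\Pi+\Pi D_{T}\ell_{0})+\frac{\Pi}{\zeta}
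=-\Theta+\alpha_{0}q^{a}_{\ ;a},\label{cB}\\
\begin{split}
\beta_{1}(h_{a}^{b}D_{T}q_{b}+q_{a}D_{T}\ell_{1})+\frac{q_{a}}{kT}
={}&-\left[(1+\alpha_{0}\Pi)h_{a}^{b}+\alpha_{1}\pi_{a}^{b}\right]
\theta_{,b}-a_{a}\\
&+h_{a}^{b}(\alpha_{0}\Pi_{,b}+\alpha_{1}\pi^{c}_{b;c}),
\end{split}\label{cH}\\
\beta_{2}(h_{a}^{c}h_{b}^{d}D_{T}\pi_{cd}+\pi_{ab}D_{T}\ell_{2})
+\frac{\pi_{ab}}{2\eta}=-\sigma_{ab}+\alpha_{1}q_{\langle a;b\rangle}.
\label{cS}
\end{gather}
Angular brackets denote the projected symmetric trace-free part, and
$\sigma_{ab}=V_{\langle a;b\rangle}$. For the metric (\ref{metric})
these equations become
\begin{gather}
\beta_{0}(D_{T}\Pi+\Pi D_{T}\ell_{0})+\Theta
-\alpha_{0}\left(D_{\chi}q+qa+\frac{2qE}{Z}\right)+\frac{\Pi}{\zeta}=0,
\label{B}\\
\beta_{1}(D_{T}q+qD_{T}\ell_{1})+\kappa a+R_{3}=0,\label{He}\\
\beta_{2}(D_{T}\Omega+\Omega D_{T}\ell_{2})+\sigma
-\alpha_{1}\left(D_{\chi}q-\frac{qE}{Z}\right)+\frac{\Omega}{2\eta}=0,
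\label{S}
\end{gather}
where $\kappa=1-\frac{2}{3}\alpha_{1}\Omega$,
$\gamma=1+\alpha_{0}\Pi+\frac{2}{3}\alpha_{1}\Omega$ and
\begin{equation}
R_{3}=\gamma D_{\chi}\theta-\alpha_{0}D_{\chi}\Pi
-\frac{2}{3}\alpha_{1}\left(D_{\chi}\Omega+\frac{3\Omega E}{Z}\right)
+\frac{q}{kT}.
\end{equation}

The coefficient of $D_{T}U$ found in \cite{H09,SR} is
$(w+2\epsilon)(1-\Lambda+\Delta)$, with
\begin{equation}\label{LD}
\Lambda=\frac{\kappa}{\beta_{1}(w+2\epsilon)},\qquad
\Delta=\frac{\alpha_{0}q(3q+4\epsilon)}{(w+2\epsilon)(2+\beta_{0}\Pi)}.
\end{equation}
The force accompanying it contains $D_{T}\epsilon$, $D_{T}\Pi$ and
time derivatives of the transport coefficients. By Eqs.(\ref{rad}),
(\ref{B}) and (\ref{En}), these involve $a$, which is tied to
$D_{T}U$ by Eq.(\ref{DU}). The acceleration is therefore present on
both sides of that equation.

To isolate it, we note from Eqs.(\ref{N}) and (\ref{En}) that
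\begin{equation*}
D_{T}\ell_{1}=-n\ell_{1,n}\Theta-\ell_{1,\mu}(2qa+R_{1}).
\end{equation*}
Inserting this and Eq.(\ref{Mo}) in Eq.(\ref{He}), we obtain
$\mathcal{I}a=\mathcal{F}$, where
\begin{gather}
\mathcal{I}=\mu+P-\frac{kT}{\tau_{1}}
\left(1-\frac{2}{3}\alpha_{1}\Omega\right)
+q^{2}\left(\frac{\partial}{\partial\mu}
\ln\frac{\tau_{1}}{kT^{2}}\right)_{n},\label{I}\\
\mathcal{F}=-R_{2}+\frac{kT}{\tau_{1}}R_{3}
-q\left(n\ell_{1,n}\Theta+\ell_{1,\mu}R_{1}\right).\label{F}
\end{gather}
Together with Eq.(\ref{DU}), this gives our first result.

\medskip\noindent\textbf{Result 1.} \emph{Every solution satisfies
\begin{equation}\label{main}
\mathcal{I}\,D_{T}U=-\mathcal{I}\left[\frac{m}{Z^{2}}
+4\pi Z(P+\epsilon)\right]+E\mathcal{F}.
\end{equation}
Here $\mathcal{I}$ and $\mathcal{F}$ depend only on the initial data
of a slice $t=\mathrm{const}$. They contain neither $a$ nor any time
derivative of a matter variable.}

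\medskip
Thus $\mathcal{I}$ is the effective inertial mass density, and the
critical point is $\mathcal{I}=0$. With
$\lambda=\beta_{1}\ell_{1,\mu}$, we have
\begin{equation}\label{compare}
\mathcal{I}=(w+2\epsilon)(1-\Lambda)-2\epsilon
+\frac{2\lambda q^{2}}{\beta_{1}}.
\end{equation}
The term $\Delta$ and the radiation density have dropped out, while a
term quadratic in the heat flux has appeared.

\section{Causality conditions}

Co-moving coordinates hide the fluid velocity in the metric. To
display it, we write the metric of the $(t,z)$ plane locally as
$e^{2\phi}(-d\bar{t}^{2}+d\bar{z}^{2})$ and put
$V=e^{-\phi}(\cosh\psi\,\partial_{\bar{t}}
+\sinh\psi\,\partial_{\bar{z}})$. Since $a$ and $H$ are the
two-dimensional divergences of $\chi$ and $V$,
\begin{equation}
a=D_{T}\psi+D_{\chi}\phi,\qquad H=D_{\chi}\psi+D_{T}\phi.
\end{equation}
The trace of Eq.(\ref{E1}) and Eq.(\ref{E2}) become
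\begin{equation}\label{wave}
\Box(Z^{2})=8\pi Z^{2}(P-\mu),\qquad
\Box\phi+\frac{\Box Z}{Z}=8\pi(P-\Omega).
\end{equation}
We regard the first derivatives of $Z$ and $\phi$ as unknowns. The
principal part of the whole system then splits into three blocks. The
first consists of the wave equations (\ref{wave}). The second is
Eq.(\ref{rad}), which carries $\epsilon e^{2\psi}$ along light rays.
The third consists of Eqs.(\ref{N})-(\ref{Mo}) and
(\ref{B})-(\ref{S}) for $(n,\mu,\Pi,\Omega,\psi,q)$.

Consider a front moving with speed $v$ relative to the fluid. In the
principal part of the third block we replace $D_{T}$ by $-v$ and
$D_{\chi}$ by $1$, and mark amplitudes by a hat. For $v\neq0$ we set
$\hat{\psi}=vX$ and $\hat{q}=vY$. After division by $v$,
Eqs.(\ref{N}), (\ref{En}), (\ref{B}) and (\ref{S}) give
\begin{equation}\label{amp}
\begin{gathered}
\hat{n}=nX,\qquad\hat{\mu}=(w-2qv)X+Y,\\
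\hat{\Pi}=\frac{X-\alpha_{0}(Y-qvX)}{\beta_{0}}-\Pi\hat{\ell}_{0},\qquad
\hat{\Omega}=\frac{X-\alpha_{1}Y}{\beta_{2}}-\Omega\hat{\ell}_{2}.
\end{gathered}
\end{equation}
Eqs.(\ref{Mo}) and (\ref{He}) give
\begin{equation}\label{amp2}
\begin{gathered}
\hat{p}+\hat{\Pi}+\tfrac{2}{3}\hat{\Omega}+2qvX=v^{2}(wX+Y),\\
\gamma\hat{\theta}-\alpha_{0}\hat{\Pi}-\tfrac{2}{3}\alpha_{1}\hat{\Omega}
-\beta_{1}qv\hat{\ell}_{1}=v^{2}(\kappa X+\beta_{1}Y).
\end{gathered}
\end{equation}
For a function $F(n,\mu)$, define the row vector
$[F]=(nF_{,n}+wF_{,\mu},\ F_{,\mu})$, so that
$\hat{F}=[F](X,Y)^{\top}-2qvF_{,\mu}X$. We also define the
$2\times2$ matrices
\begin{gather}
M=\begin{pmatrix}w&1\\ \kappa&\beta_{1}\end{pmatrix},\qquad
K^{0}=\begin{pmatrix}
{[p]}-\Pi[\ell_{0}]-\frac{2}{3}\Omega[\ell_{2}]\\
\gamma[\theta]+\alpha_{0}\Pi[\ell_{0}]
+\frac{2}{3}\alpha_{1}\Omega[\ell_{2}]\end{pmatrix},\\
K=K^{0}+\frac{1}{\beta_{0}}
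\begin{pmatrix}1&-\alpha_{0}\\ -\alpha_{0}&\alpha_{0}^{2}\end{pmatrix}
+\frac{2}{3\beta_{2}}
\begin{pmatrix}1&-\alpha_{1}\\ -\alpha_{1}&\alpha_{1}^{2}\end{pmatrix}.
\label{K}
\end{gather}
None of them depends on $q$ or $\epsilon$. Using Eq.(\ref{amp}) in
Eq.(\ref{amp2}), it follows that $L(v)(X,Y)^{\top}=0$, where
\begin{gather}
L(v)=K-v^{2}M+qv\begin{pmatrix}C_{1}&0\\
C_{2}+2\lambda qv&-\lambda\end{pmatrix},\label{L}\\
C_{1}=2-2K^{0}_{12}+\frac{\alpha_{0}}{\beta_{0}},\qquad
C_{2}=-2K^{0}_{22}-\frac{\alpha_{0}^{2}}{\beta_{0}}
-\beta_{1}n\ell_{1,n}-\lambda w.\nonumber
\end{gather}
We have multiplied two columns by $v$ and divided four rows by $v$.
Hence the characteristic determinant of the block is
$\pm\beta_{0}\beta_{2}v^{2}Q(v)$ with $Q=\det L$. From Eq.(\ref{K}),
\begin{equation}
C_{1}+2K_{12}=2-\bar{\alpha},\qquad
\bar{\alpha}=\frac{\alpha_{0}}{\beta_{0}}+\frac{4\alpha_{1}}{3\beta_{2}},
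\end{equation}
and expansion of the determinant yields
\begin{equation}\label{Q}
\begin{split}
Q(v)={}&\det(K-v^{2}M)+\lambda q^{2}v^{2}(2v^{2}-2+\bar{\alpha})\\
&+qv\left[C_{1}(K_{22}-\beta_{1}v^{2})-\lambda(K_{11}-wv^{2})
-C_{2}(K_{12}-v^{2})\right].
\end{split}
\end{equation}
The coefficient of $v^{4}$ is
\begin{equation}\label{lead}
\beta_{1}w-\kappa+2\lambda q^{2}=\beta_{1}\mathcal{I}.
\end{equation}
So the inertia vanishes exactly when the slice orthogonal to $V^{a}$,
which corresponds to $v=\infty$, is characteristic.

As in \cite{C25}, causality means that the characteristic speeds are
real and no characteristic surface is spacelike. Until section
\textbf{7} we require this only of fronts which respect the symmetry.
A state is thus \emph{causal} if $Q$ has degree four and its roots
$v_{1},\dots,v_{4}$ lie in $[-1,1]$. We call it \emph{strictly
causal} if the roots are moreover distinct and different from
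$0,\pm1$.

These conditions can be decided without solving the quartic, by
Hermite's method of quadratic forms \cite{BPR}. For
$\mathcal{I}\neq0$, the sum $\Sigma_{N}=\sum_{i}v_{i}^{N}$ is the
trace of the $N$th power of the companion matrix of
$Q/(\beta_{1}\mathcal{I})$. It is therefore an explicit rational
function of the coefficients in Eq.(\ref{Q}). Let
\begin{equation}
\mathcal{H}_{rs}=\Sigma_{r+s}-\Sigma_{r+s+2},\qquad r,s=0,1,2,3.
\end{equation}
For a real polynomial $F(v)=\sum_{r=0}^{3}F_{r}v^{r}$ we have
\begin{equation*}
\sum_{r,s}\mathcal{H}_{rs}F_{r}F_{s}=\sum_{i}(1-v_{i}^{2})F(v_{i})^{2}.
\end{equation*}
This form is non-negative if all roots lie in $[-1,1]$. It is then
definite exactly when there are four distinct roots in $(-1,1)$. If a
root $v_{1}$ is real with $|v_{1}|>1$, we prescribe $F(v_{1})=1$. If
$v_{1}$ is not real, we prescribe
$F(v_{1})=\mathrm{i}(1-v_{1}^{2})^{-1/2}$ and the conjugate value at
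$\bar{v}_{1}$. In either case we let $F$ vanish at the remaining
distinct roots. Interpolation gives a real $F$ of degree at most
three, on which the form is negative. Finally, zero is a root exactly
when $Q(0)=\det K$ vanishes.

Next we show that strictly causal states are realized by solutions.
In such a state the slices $\bar{t}=\mathrm{const}$ are not
characteristic. The third block has four simple speeds and the double
speed $v=0$. For $v=0$ and $\hat{\psi}=\hat{q}=0$, only
Eqs.(\ref{Mo}) and (\ref{He}) restrict the four amplitudes
$\hat{n},\hat{\mu},\hat{\Pi},\hat{\Omega}$, so this speed has two
independent eigenvectors. The block, solved for the
$\bar{t}$-derivatives, is thus diagonalizable with real eigenvalues of
constant multiplicity. Its spectral projectors $\mathcal{P}_{i}$ are
smooth in the state, and
$\sum_{i}\mathcal{P}_{i}^{\top}\mathcal{P}_{i}$ is a positive definite
symmetrizer. The other two blocks are diagonal in terms of null
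derivatives.

A quasilinear symmetric hyperbolic system with smooth coefficients
has, for smooth data, a unique smooth local solution depending
continuously on the data \cite{Ka}. It remains to recover the
trace-free part of Eq.(\ref{E1}). Let $\mathcal{E}_{AB}$ be the
difference of the two sides of Eq.(\ref{E1}). By Eq.(\ref{wave}), the
conservation laws and the Bianchi identities, $\mathcal{E}_{AB}$ is
trace-free and $\nabla^{A}(Z^{2}\mathcal{E}_{AB})=0$. In the null
coordinates $\bar{t}\pm\bar{z}$ this reads
$\partial_{\mp}(Z^{2}\mathcal{E}_{\pm\pm})=0$, so $\mathcal{E}_{AB}$
vanishes if it does initially. The two initial constraints are
ordinary differential equations in $\bar{z}$, of second order for $Z$
and first order for $\partial_{\bar{t}}Z$. They can be solved locally
for any matter data, with $U<0$ if desired. We have proved the
following.

\medskip\noindent\textbf{Result 2.} \emph{A state is causal if and
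only if $\mathcal{I}\neq0$ and $\mathcal{H}$ is positive
semi-definite. It is strictly causal if and only if
$\mathcal{I}\det K\neq0$ and $\mathcal{H}$ is positive definite.
Smooth strictly causal data satisfying the constraints have a local
plane symmetric development under the Einstein and MIS equations,
unique up to the choice of coordinates.}

\section{The critical point}

By Eq.(\ref{lead}), $Q(v)=\beta_{1}\mathcal{I}\prod_{i}(v-v_{i})$ in a
causal state. We evaluate this at $v=0$, and also average it over
$v=\pm1$. The second line of Eq.(\ref{Q}) is odd in $v$ and drops out
both times. This leaves two exact identities,
\begin{gather}
\beta_{1}\mathcal{I}\,v_{1}v_{2}v_{3}v_{4}=\det K,\label{id1}\\
\frac{\beta_{1}\mathcal{I}}{2}\Big[\prod_{i}(1-v_{i})
+\prod_{i}(1+v_{i})\Big]=\det(M-K)+\lambda\bar{\alpha}q^{2}.\label{id2}
\end{gather}
The first gives $\beta_{1}|\mathcal{I}|\geq|\det K|$. The second shows
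that $\mathcal{I}>0$ whenever its right hand side is positive.

Consider a state of local equilibrium, $q=\Pi=\Omega=0$. Here $M$ is
symmetric, and so is $K^{0}$ by Eq.(\ref{maxwell}). Moreover,
\begin{equation*}
K^{0}_{22}=\theta_{,\mu}>0,\qquad
\det K^{0}=n(p_{,n}\theta_{,\mu}-p_{,\mu}\theta_{,n})
=n\theta_{,\mu}\left(\frac{\partial p}{\partial n}\right)_{T}>0.
\end{equation*}
Hence $K^{0}$ and $K$ are positive definite. Since now
$Q=\det(K-v^{2}M)$, the state is causal exactly when both eigenvalues
of $K^{-1/2}MK^{-1/2}$ are at least one, i.e., when $M\geq K$. In that
case $\beta_{1}\mathcal{I}=\det M>0$. Along a causal solution
$\mathcal{I}$ is continuous and never zero, so it keeps its sign. We
arrive at the main conclusion about the collapse.

\medskip\noindent\textbf{Result 3.} \emph{Let a smooth solution be
causal on a connected region. Suppose that at one event the fluid is
in local equilibrium, or that at one event the right hand side of
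Eq.(\ref{id2}) is positive. Then throughout the region
\begin{equation}\label{bound}
\mathcal{I}>0\qquad\text{and}\qquad
\mathcal{I}\geq\frac{kT}{\tau_{1}}\,|\det K|.
\end{equation}
The lower bound does not depend on the heat flux, the radiation or the
gravitational field.}

\medskip
The bound is sharp. For the ultrarelativistic gas $\mu=3p=3nT$ in
equilibrium, in units where $p=1$,
\begin{equation}\label{K0}
K^{0}=\frac{1}{3}\begin{pmatrix}4&1\\1&1\end{pmatrix},\qquad
M=\begin{pmatrix}4&1\\1&\beta_{1}\end{pmatrix}.
\end{equation}
The values $\beta_{0}=\beta_{1}=\frac{1}{2}$, $\beta_{2}=1$,
$\alpha_{0}=\alpha_{1}=-\frac{1}{4}$ give $K=M$. All four speeds are
then $\pm1$ and equality holds in Eq.(\ref{bound}).

Wherever $\det K\neq0$, Eqs.(\ref{main}) and (\ref{bound}) limit the
departure from free fall,
\begin{equation}\label{response}
\left|D_{T}U+\frac{m}{Z^{2}}+4\pi Z(P+\epsilon)\right|
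\leq\frac{\tau_{1}}{kT}\,\frac{|E\mathcal{F}|}{|\det K|}.
\end{equation}
If $(n,\mu)$ stays in a compact set and the viscous stresses are small
enough, $\det K$ is bounded away from zero whatever the value of $q$.
A small force then cannot produce a large acceleration.

Now we return to the parameter $\Lambda$. Suppose that
$\tau_{1}/kT^{2}$ does not increase with $\mu$ at fixed $n$, so that
$\lambda\leq0$. Under the hypotheses of Result 3, Eq.(\ref{compare})
gives $(w+2\epsilon)(1-\Lambda)\geq\mathcal{I}>0$. Thus $\Lambda=1$ is
excluded as well.

For a heat conducting fluid without viscosity, no condition on
$\lambda$ is needed. In this case $\Pi=\Omega=\alpha_{0}=\alpha_{1}=0$,
Eqs.(\ref{B}) and (\ref{S}) are omitted, and the calculation of
section \textbf{5} holds with $K=K^{0}$ and $\bar{\alpha}=0$. The heat
flux then disappears from the right hand side of Eq.(\ref{id2}). If
all $|v_{i}|<1$, the symmetric matrix $M-K$ is therefore non-singular,
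and its signature is constant on a connected region. At an event where
$q=0$ we know that $M\geq K$. Hence $M>K>0$ everywhere, and in
particular $\beta_{1}w-1=\det M>\det K$. Writing $K_{11}=wc_{s}^{2}$,
where $c_{s}$ is the adiabatic speed of sound, we obtain the next
result.

\medskip\noindent\textbf{Result 4.} \emph{Let an inviscid solution be
causal, with all $|v_{i}|<1$, on a connected region in which $q$
vanishes at one event. Then, however large the heat flux becomes
elsewhere, $c_{s}<1$ and
\begin{equation}\label{inviscid}
\frac{\tau_{1}}{kT}>\frac{1}{nTc_{v}}
+\frac{(1-p_{,\mu})^{2}}{(\mu+p)(1-c_{s}^{2})},\qquad
\Lambda<\frac{1}{1+\det K}<1.
\end{equation}}

\noindent
The first inequality is the causality condition of the linearized
theory \cite{HL1,HM2}, which thus remains necessary in the nonlinear
regime. For the gas of Eq.(\ref{K0}) it reads $\beta_{1}p>\frac{1}{2}$
and gives $\Lambda<\frac{1}{2}$.

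Eqs.(\ref{DU})-(\ref{S}) have the same form in spherical symmetry,
with $Z$ the areal radius and $m=\frac{Z}{2}(1+U^{2}-E^{2})$; see
\cite{H09}. Results 1, 3 and 4 therefore hold there too. The heat flux
vanishes at a regular centre, so the hypothesis on $q$ in Result 4 is
automatic for a regular star. This rules out the possibility
conjectured in \cite{HS}, that nonlinear effects let a causal fluid
reach the critical point. (The viscous parameter of \cite{HM2} refers
to derivatives in Bondi's retarded time and is a different quantity.)

Lastly, we show that the zeros of $1-\Lambda+\Delta$ need not signal
anything. Take
\begin{equation}\label{gas}
\mu=3p=3nT,\qquad\beta_{0}=\frac{c_{0}}{p},\qquad
\beta_{1}=\frac{5}{4p},\qquad\beta_{2}=\frac{3}{4p},
\end{equation}
where $c_{0}$ is a constant and $\beta_{1},\beta_{2}$ have the values
used in \cite{HM2}. Let $\alpha_{1}=0$, fix $\alpha_{0}\neq0$, and
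consider the state $p=1$, $q=\Omega=\epsilon=0$, $\Pi=-2/c_{0}$. As
$c_{0}\to\infty$,
\begin{equation*}
\mathcal{I}\to\frac{16}{5},\qquad\Lambda\to\frac{1}{5},\qquad
Q\to4v^{4}-\frac{31}{9}v^{2}+\frac{17}{27}.
\end{equation*}
The last polynomial has the signs $+,-,+$ at $v^{2}=0,\frac{1}{3},1$.
For large $c_{0}$, a whole neighbourhood of this state is therefore
strictly causal. On the side $2+\beta_{0}\Pi<0$ of this neighbourhood,
Eq.(\ref{LD}) shows that $\Delta$ ranges from $0$ to $-\infty$. By
Result 2, there are smooth causal collapsing solutions in which
$1-\Lambda+\Delta$ passes through zero and becomes negative, while
$\mathcal{I}$ stays close to $16p/5$.

\section{Departures from plane symmetry}

Strict causality is an open condition on plane symmetric states. We
now ask whether an open set of causal states exists near equilibrium
when fluxes and fronts may point in any direction. We put
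$\epsilon=j=0$ and use the conservation laws with
Eqs.(\ref{cB})-(\ref{cS}). In harmonic coordinates the metric again
forms a separate block of the principal part, so only the fluid needs
to be considered.

In the rest frame a state consists of $n,\mu,\Pi$, a vector
$\mathbf{q}$ and a symmetric trace-free matrix $\boldsymbol{\pi}$. Let
$\boldsymbol{\xi}$ be the unit normal of the front, and let a
subscript $\xi$ denote a component along it. We put $w_{0}=\mu+p+\Pi$
and $W=w_{0}+\boldsymbol{\pi}$. The projected amplitudes of $V^{a}$
and $q^{a}$ are written as $v\mathbf{X}$ and $v\mathbf{Y}$, and
$\mathbf{R}=\mathbf{X}-\alpha_{1}\mathbf{Y}$. Eq.(\ref{amp}) is
replaced by
\begin{equation}\label{amp3}
\begin{gathered}
\hat{n}=nX_{\xi},\qquad
\hat{\mu}=\boldsymbol{\xi}\cdot W\mathbf{X}+Y_{\xi}
-2v\,\mathbf{q}\cdot\mathbf{X},\\
\hat{\Pi}=\frac{X_{\xi}-\alpha_{0}(Y_{\xi}-v\,\mathbf{q}\cdot\mathbf{X})}
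{\beta_{0}}-\Pi\hat{\ell}_{0},\qquad
\hat{\boldsymbol{\pi}}\boldsymbol{\xi}
=\frac{\mathbf{R}+\frac{1}{3}R_{\xi}\boldsymbol{\xi}}{2\beta_{2}}
-\hat{\ell}_{2}\,\boldsymbol{\pi}\boldsymbol{\xi}.
\end{gathered}
\end{equation}
The momentum and heat equations give
\begin{gather}
(\hat{p}+\hat{\Pi})\boldsymbol{\xi}+\hat{\boldsymbol{\pi}}\boldsymbol{\xi}
+v(X_{\xi}\mathbf{q}+q_{\xi}\mathbf{X})
=v^{2}(W\mathbf{X}+\mathbf{Y}),\label{M3}\\
\begin{split}
\hat{\theta}(1+\alpha_{0}\Pi+\alpha_{1}\boldsymbol{\pi})\boldsymbol{\xi}
-\alpha_{0}\hat{\Pi}\boldsymbol{\xi}
&-\alpha_{1}\hat{\boldsymbol{\pi}}\boldsymbol{\xi}
-\beta_{1}v\hat{\ell}_{1}\mathbf{q}\\
&=v^{2}\left[(1-\alpha_{1}\boldsymbol{\pi})\mathbf{X}
+\beta_{1}\mathbf{Y}\right].
\end{split}\label{H3}
\end{gather}

Let $\perp$ denote projection orthogonal to $\boldsymbol{\xi}$, and
let $\boldsymbol{\pi}_{\perp}$ be the transverse $2\times2$ block of
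$\boldsymbol{\pi}$. We define
\begin{gather*}
\mathbf{r}=\mathbf{q}_{\perp},\qquad
\mathbf{s}=(\boldsymbol{\pi}\boldsymbol{\xi})_{\perp},\qquad
x_{1}=\mathbf{r}\cdot\mathbf{X}_{\perp},\qquad
x_{2}=\mathbf{s}\cdot\mathbf{X}_{\perp},\\
A=\beta_{1}v^{2}-\frac{\alpha_{1}^{2}}{2\beta_{2}},\qquad
B=v^{2}+\frac{\alpha_{1}}{2\beta_{2}},\qquad
b=\beta_{1}+\alpha_{1}.
\end{gather*}
With all terms taken to the left, $\mathbf{Y}_{\perp}$ enters the
transverse parts of Eqs.(\ref{M3}) and (\ref{H3}) with coefficients
$-A$ and $-B$ in reversed order, namely $-B$ in Eq.(\ref{M3}) and $-A$
in Eq.(\ref{H3}). Note that $A+\alpha_{1}B=bv^{2}$. For $b\neq0$, the
combination $\alpha_{1}(\ref{M3})+(\ref{H3})$ therefore determines
$\mathbf{Y}_{\perp}$. The independent combination
$A(\ref{M3})-B(\ref{H3})$ is free of it and reads
\begin{equation}\label{trans}
(\varphi-bv^{4}\boldsymbol{\pi}_{\perp})\mathbf{X}_{\perp}
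+y_{1}\mathbf{r}+y_{2}\mathbf{s}=0,
\end{equation}
where
\begin{gather}
\varphi=A\left(\frac{1}{2\beta_{2}}-w_{0}v^{2}+vq_{\xi}\right)+B^{2},
\nonumber\\
y_{1}=v(AX_{\xi}+B\beta_{1}\hat{\ell}_{1}),\qquad
y_{2}=-bv^{2}(v^{2}X_{\xi}+\hat{\ell}_{2})-\alpha_{1}B\hat{\theta}.
\label{y}
\end{gather}

The longitudinal parts of Eqs.(\ref{M3}) and (\ref{H3}) contain the
transverse amplitudes only through $x_{1}$ and $x_{2}$. Their matrix
on $(X_{\xi},Y_{\xi})$ is $L(v)$ of Eq.(\ref{L}), with $q$ replaced by
$q_{\xi}$ and $\frac{2}{3}\Omega$ by $\pi_{\xi\xi}$. Where it is
invertible, we solve for $X_{\xi},Y_{\xi}$ and obtain
\begin{equation}\label{c}
y_{1}=c_{11}x_{1}+c_{12}x_{2},\qquad y_{2}=c_{21}x_{1}+c_{22}x_{2}.
\end{equation}
The coefficients are real rational functions of $v$ and smooth
functions of $n,\mu,\Pi,q_{\xi},\pi_{\xi\xi}$. Eq.(\ref{trans}) becomes
$G\mathbf{X}_{\perp}=0$, with
\begin{equation}\label{G}
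G=\varphi-bv^{4}\boldsymbol{\pi}_{\perp}
+c_{11}\mathbf{r}\mathbf{r}^{\top}+c_{12}\mathbf{r}\mathbf{s}^{\top}
+c_{21}\mathbf{s}\mathbf{r}^{\top}+c_{22}\mathbf{s}\mathbf{s}^{\top}.
\end{equation}
Every such $v$ with $\det G=0$ is a characteristic speed. In an
oriented orthonormal transverse basis we write
\begin{equation}\label{detG}
G=\begin{pmatrix}G_{0}+G_{1}&G_{2}+\omega\\
G_{2}-\omega&G_{0}-G_{1}\end{pmatrix},\qquad
\det G=G_{0}^{2}-G_{1}^{2}-G_{2}^{2}+\omega^{2}.
\end{equation}
By Eq.(\ref{G}), the antisymmetric part is
\begin{equation}\label{omega}
\omega=\tfrac{1}{2}\Gamma\,\boldsymbol{\xi}\cdot
(\mathbf{r}\times\mathbf{s}),\qquad\Gamma=c_{12}-c_{21}.
\end{equation}
It requires heat flux and shear stress together, and so is absent in
the settings of \cite{C25} and \cite{C26}.

Now fix a causal equilibrium state. There $\beta_{1}w>1$, and $G$ is
the identity times
\begin{equation}
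\varphi_{0}(v)=(\beta_{1}w-1)v^{2}(v_{T}^{2}-v^{2}),\qquad
v_{T}^{2}=\frac{\beta_{1}+2\alpha_{1}+w\alpha_{1}^{2}}
{2\beta_{2}(\beta_{1}w-1)}>0,
\end{equation}
where $v_{T}$ is the known speed of shear waves \cite{HL1}. The
equilibrium values of the coefficients in Eq.(\ref{c}) follow from
Eq.(\ref{y}) together with $\hat{n}=nX_{\xi}$,
$\hat{\mu}=wX_{\xi}+Y_{\xi}+x_{2}-2vx_{1}$ and
\begin{equation}\label{long}
(K-v^{2}M)\begin{pmatrix}X_{\xi}\\Y_{\xi}\end{pmatrix}
=vx_{1}\begin{pmatrix}2p_{,\mu}-\alpha_{0}/\beta_{0}\\
2\theta_{,\mu}+\alpha_{0}^{2}/\beta_{0}\end{pmatrix}
-x_{2}\begin{pmatrix}p_{,\mu}-v^{2}\\
\theta_{,\mu}+\alpha_{1}v^{2}\end{pmatrix}.
\end{equation}
We assume that in this equilibrium state
\begin{equation}\label{generic}
b\neq0,\qquad Q(v_{T})\neq0,\qquad\Gamma(v_{T})\neq0.
\end{equation}

Let us check these conditions for the gas (\ref{gas}) with
$\alpha_{0}=\alpha_{1}=0$, $c_{0}\geq1$ and $p=1$. Put
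$\nu=\frac{8}{9}+1/c_{0}$. The equilibrium is causal, since $M-K$ has
positive diagonal and determinant
$\frac{11}{12}(\frac{8}{3}-\nu)-\frac{4}{9}>0$. We have
$b=\frac{5}{4}$, $v_{T}^{2}=\frac{5}{24}$,
$Q(v_{T})=(2+7\nu)/96$, $\hat{\theta}=\hat{p}-X_{\xi}$ and
$\hat{\ell}_{i}=-\hat{p}$. Using $\hat{p}=\hat{\mu}/3$ as an unknown
instead of $Y_{\xi}$, Eq.(\ref{long}) at $v=v_{T}$ becomes
\begin{equation*}
9\hat{p}+24\nu X_{\xi}=10v_{T}x_{1},\qquad
21\hat{p}-16X_{\xi}=50v_{T}x_{1}-25x_{2},
\end{equation*}
with solution
\begin{equation*}
\hat{p}=\frac{(160+1200\nu)v_{T}x_{1}-600\nu x_{2}}{72(2+7\nu)},\qquad
X_{\xi}=\frac{225x_{2}-240v_{T}x_{1}}{72(2+7\nu)}.
\end{equation*}
Eq.(\ref{y}) reduces to $y_{1}=\frac{25}{96}v_{T}(X_{\xi}-\hat{p})$ and
$y_{2}=\frac{25}{96}(\hat{p}-\frac{5}{24}X_{\xi})$. Hence
\begin{equation}\label{Gamma}
\Gamma(v_{T})=\frac{125}{2304}\,\frac{1-40\nu}{2+7\nu}\,v_{T}<0,
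\end{equation}
and Eq.(\ref{generic}) holds. In general $b$, $Q(v_{T})$ and
$\Gamma(v_{T})/v_{T}$ are rational functions of the equilibrium
values of $n,w,\alpha_{i},\beta_{i}$ and of the first derivatives of
$p,\theta,\ell_{i}$. The example shows that none of them vanishes
identically. Thus Eq.(\ref{generic}) fails only on a proper algebraic
subset of these parameters.

We now draw the consequence of Eq.(\ref{generic}). Take a small closed
disc $\mathbb{D}$ centred at $v_{T}$ in the complex plane, with real
diameter $J$, and then a small neighbourhood $\mathcal{U}$ of the
equilibrium state. Since the unit sphere is compact, we can arrange
that the following hold for all $\boldsymbol{\xi}$ and all states in
$\mathcal{U}$.
\begin{itemize}
\item[(i)] $G$ is analytic on $\mathbb{D}$, and $\det G$ has exactly
two zeros inside it, counted with multiplicity. This follows from
Rouch\'e's theorem, because $\det G=\varphi_{0}^{2}$ in equilibrium.
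\item[(ii)] On $J$, the function $G_{0}$ changes sign, $\Gamma\neq0$,
$|\partial_{v}G_{0}|\geq2\delta$ and
$|\partial_{v}(G_{1},G_{2})|\leq\delta$ for a constant $\delta>0$.
\item[(iii)] On $J$, the Jacobian of $(G_{0},G_{1},G_{2})$ with respect
to $v$ and the two trace-free components of
$\boldsymbol{\pi}_{\perp}$ is invertible. In equilibrium it equals
$\mathrm{diag}(\partial_{v}\varphi_{0},-bv^{4},-bv^{4})$.
\end{itemize}

Take any state in $\mathcal{U}$. By (ii), $G_{0}$ has a unique zero
$v_{*}(\boldsymbol{\xi})$ in $J$, continuous in $\boldsymbol{\xi}$.
The symmetric trace-free part of $G$ at $v=v_{*}(\boldsymbol{\xi})$ is
a continuous tensor field on the unit sphere. If it vanished nowhere,
its positive eigendirection would be a continuous line field on the
sphere, which is impossible. Hence there is a direction
$\boldsymbol{\xi}_{*}$ for which
\begin{equation}\label{axis}
G_{0}=G_{1}=G_{2}=0\quad\text{at}\quad v=v_{*}.
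\end{equation}
The idea that topology forces wave speeds to meet is classical. It is
familiar from the acoustic axes of crystals \cite{AL} and from the
theory of hyperbolic systems \cite{Lax}.

Suppose first that $\mathbf{r}$ and $\mathbf{s}$ are linearly
independent for this direction. Then $\omega\neq0$ on $J$, and
Eqs.(\ref{detG}), (\ref{axis}) and (ii) give
\begin{equation}
\det G\geq3\delta^{2}(v-v_{*})^{2}+\omega^{2}>0,\qquad v\in J.
\end{equation}
The two zeros in (i) are therefore not real.

If $\mathbf{r}$ and $\mathbf{s}$ are dependent, we keep
$\boldsymbol{\xi}_{*},n,\mu,\Pi,q_{\xi},\pi_{\xi\xi}$ fixed and make
them independent by an arbitrarily small change. By (iii) and the
implicit function theorem, Eq.(\ref{axis}) is restored by a small
change of $v_{*}$ and of the trace-free part of
$\boldsymbol{\pi}_{\perp}$. The new state, as close as we like to the
given one, falls under the first case. Non-real zeros also persist
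under small changes of the state. This completes the proof of our last
result.

\medskip\noindent\textbf{Result 5.} \emph{Every causal equilibrium
state satisfying Eq.(\ref{generic}) has a neighbourhood containing an
open dense set of states which possess non-real characteristic speeds
in some direction. In particular, every plane symmetric state in this
neighbourhood is a limit of states at which the equations are not
hyperbolic.}

\medskip
At a state with non-real speeds, the linearized equations with frozen
coefficients have plane waves whose growth rate is asymptotically
proportional to the wave number. The relaxation terms contain no
derivatives and cannot prevent this. There is no conflict with the
linear theory of \cite{HL1}, because $\omega$ is of second order in
the dissipative fluxes.

\section{Summary and Conclusion}

We have coupled the Misner-Sharp equation to the full MIS transport
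equations and solved it for the acceleration. The outcome is
Eq.(\ref{main}), in which the inertia $\mathcal{I}$ of Eq.(\ref{I})
takes the place of $(w+2\epsilon)(1-\Lambda+\Delta)$. The latter can
change sign in a smooth causal solution with no effect on the motion.
In contrast, $\mathcal{I}$ vanishes only when the co-moving slices
become characteristic, i.e., when signals propagate instantaneously.

For a smooth causal collapse which starts from local equilibrium, in
plane or spherical symmetry, the three regimes of \cite{SR} are
decided as follows.
\begin{itemize}
\item Dissipation can reduce the inertial and passive gravitational
mass densities, but not below the sharp bound (\ref{bound}).
\item The inertia cannot vanish. Without viscosity, and for speeds
below that of light, the linear causality condition in
Eq.(\ref{inviscid}) holds at any heat flux and keeps $\Lambda$ below
one.
\item The inertia cannot become negative, so the collapse cannot be
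reversed in this way. A bounce driven by the force $\mathcal{F}$
remains possible, subject to Eq.(\ref{response}).
\end{itemize}

Within plane symmetry, Result 2 gives an exact algebraic test of
causality and provides local solutions with all the dissipative
processes present. Result 5 shows that the symmetry is essential. For
generic coefficients, no open set of states near equilibrium is causal
in all directions. This concerns the transport equations
(\ref{cB})-(\ref{cS}), and we have not examined variants with
additional second order terms. It suggests that non-symmetric collapse
with both heat flow and shear viscosity is better described by
equations which are symmetric hyperbolic by construction, such as the
causal theories of divergence type \cite{GL}.

\end{document}
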